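# Exact Localization Length of a Bound Electron Pair in a Disordered Quasi One-Dimensional Wire

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two electrons bound by a pairing interaction in a wire of random-matrix slices with $l$ orbitals each. For large $l$ we determine the localization length of the pair, proving matching upper and lower bounds on the Green function. Hilbert space is not truncated, and the hopping is arbitrary. The length is of order $l/\mathrm{tr}\rho^2$, where $\rho$ is the one-body density matrix of the pair state. Interactions with identical spectra thus give lengths ranging from order $l$, the one-electron value, to order $l^2$. For a separable interaction we obtain the coefficients explicitly at all binding strengths.

---

An interaction can let two electrons travel much farther through a random potential than either does alone. Dorokhov [1] found this for a harmonically bound pair. Shepelyansky [2] and Imry [3] argued that a short-range interaction produces a length proportional to the square of the one-electron length. Later studies of bound pairs rest on weak-disorder approximations, scaling arguments or numerics [4]. The rigorous theory [5] proves localization for strong disorder or weak interaction but does not give the length. For a wire with many channels, Richert and Weidenmüller [6] expressed the change of the length as a ratio of level densities. They kept only states with the electrons in the same or adjacent slices, expanded to second order in the hopping, and summed the loop corrections heuristically.

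Here we treat their model without these three approximations, for interactions with a pairing term and at energies where the pair is bound. We reduce the problem to a weakly disordered chain and compute its backscattering rate. The length turns out to be governed by the orbital entanglement of the pair. We know of no earlier proof of an asymptotically exact localization length for two interacting electrons in a many-channel wire.

***Model.*** The wire [6,7] has slices $a=-K,\dots,K$ with $l$ orbitals each. The one-electron Hamiltonian is $X=v\Delta+\bigoplus_a h^{(a)}$, where $v>0$ and $\Delta_{ab}=\delta_{|a-b|,1}$. The $h^{(a)}$ are independent members of the Gaussian unitary ensemble with $\mathbb E|h^{(a)}_{ij}|^2=\lambda^2/l$. A two-electron state is an antisymmetric matrix $\psi$ with $l\times l$ blocks $\psi_{ab}$. The scalar product is $\mathrm{tr}\,\psi^*\psi'$, and

$$H\psi=X\psi+\psi X^T+\bigoplus_a w\,\psi_{aa}.\tag{1}$$

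The interaction $w$ is a non-random Hermitian operator on antisymmetric $l\times l$ matrices. We take

$$w=U\,|\Omega\rangle\langle\Omega|+w',\tag{2}$$

where $\Omega$ is any normalized antisymmetric matrix. The background $w'$ obeys $\|w'\psi\|_p\le u\|\psi\|_p$ for the Schatten norms with $p=2,4$. Examples are a charging energy and, more generally, $(w'\psi)_{ij}=\varphi(x_i-x_j)\psi_{ij}$, with $\varphi$ real, even, and the Fourier transform of a measure of total variation at most $u$. We put

$$\rho=\Omega\Omega^*,\qquad \sigma^2=\frac{\mathrm{tr}\rho^2}{l}.\tag{3}$$

The purity $\mathrm{tr}\rho^2$ equals $1/2$ for a Slater determinant and $1/l$ for uniform pairing of all orbitals. It always lies between these values.

The energy lies outside the two-electron continuum:

$$E>2e_0+u,\qquad e_0=\min_{y>2v}\Big[y+\frac{\lambda^2}{\sqrt{y^2-4v^2}}\Big].\tag{4}$$

Conjugation with $(-1)^a$ shows that $X$ and $-X$ have the same law up to a gauge transformation. All results therefore hold equally for $(-E,-w)$, the attractive case.

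Let $G=(E-H)^{-1}$, and let $P_n$ project onto the states with both electrons in the slices $n,n+1$. Fix $\epsilon=1/20$. We call $\xi$ the localization length if, with probability tending to one as $l\to\infty$ and uniformly in $K\ge l^3$,

$$\ln\|P_nGP_0\|=-\frac n\xi\,(1+o(1))\quad\text{for all }n\text{ with}\quad l^{1/2}\xi\le n\le\tfrac18\min(K,e^{l^\epsilon}).\tag{5}$$

The wire may thus be arbitrarily long. The parameters $\lambda,v,u,E$ are fixed, while $\Omega$ and $w'$ may depend on $l$ in any way. Positive constants $c,C$ are independent of $l,K,\Omega,w'$.

***Pair Propagator.*** We first assume $K\le e^{l^\epsilon}$. Let $H'$ be $H$ with $U=0$, and let $G'=(E-H')^{-1}$. Let $\Omega_a$ be the state $\Omega$ placed in slice $a$, and let $\mathcal V$ map the unit vector $e_a$ to $\Omega_a$. As in Ref. [8], we eliminate the states on which the pairing term does not act:

$$G=G'+G'\mathcal VA^{-1}\mathcal V^*G',\qquad A=U^{-1}-\mathcal V^*G'\mathcal V,\qquad \mathcal V^*G\mathcal V=U^{-2}A^{-1}-U^{-1}.\tag{6}$$

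We need two a priori bounds. The first uses Corollary 2.2 and Lemma 2.4 of Ref. [9]. Consider a Hermitian matrix $A_0+\sum_i g_iA_i$ of dimension $d$ with independent standard Gaussians $g_i$. Put $\varsigma^2=\|\sum_iA_i^2\|$, and let $\nu^2$ be the norm of the covariance matrix of its entries. With probability at least $1-e^{-t^2}$, its norm is at most

$$\max_\pm\inf_{Z>0}\lambda_{\max}\Big(Z^{-1}\pm A_0+\sum_iA_iZA_i\Big)+C(\varsigma\nu)^{1/2}(\ln d)^{3/4}+C\nu t .$$

For $X$ we have $\varsigma=\lambda$ and $\nu=\lambda/\sqrt l$. The choice $Z=(y\mp v\Delta)^{-1}$ gives, on any stretch of at most $3e^{l^\epsilon}$ slices,

$$\mathbb P\big(\|X\|>e_0+o(1)+t\big)\le e^{-clt^2}.\tag{7}$$

Fix $e_1>e_0$ and $q$ with $(2e_1+u)/E<q<1$. When $\|X\|\le e_1$, the expansion of $G'$ in powers of $H'/E$ converges. It shows that $G'$ is $O(q^d)$ between sets of states that are $d$ hops apart.

The second bound holds in a wire of any length. Let $\Lambda$ be a set of at most $3e^{l^\epsilon}$ slices, and let $P_\Lambda$ project onto the states with both electrons in $\Lambda$. With probability tending to one,

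$$\|P_\Lambda GP_\Lambda\|\le\Gamma:=\exp(l^{2\epsilon}).\tag{8}$$

This is the usual spectral averaging [10]. The mean $t$ of $l^{-1}\mathrm{tr}\,h^{(a)}$ over $\Lambda$ is Gaussian, independent of the remaining disorder, and has density at most $l|\Lambda|^{1/2}/\lambda$. It enters $H$ as $tN$, where $N$ counts the electrons in $\Lambda$. For a unit vector $\psi=P_\Lambda\psi$, diagonalizing $N^{1/2}GN^{1/2}$ at one value of $t$ gives $2\langle\psi,G\psi\rangle=\sum_ip_i/(t_i-t)$, with $p_i\ge0$ and $\sum_i p_i\le1$. By Boole's identity, the modulus of this sum exceeds $x$ on a set of measure at most $2/x$. Polarization and a union bound over matrix elements yield (8).

We now extend the disorder to the infinite wire and consider the terms of the series for $\mathcal V^*G'\mathcal V$,

$$F^j_{ab}=E^{-j-1}\langle\Omega_a,H'^{\,j}\Omega_b\rangle .\tag{9}$$

This entry vanishes for $|a-b|>j$ and involves only slices within distance $j$ of $a$. With $X$ restricted to these slices, $H'$ has norm at most $2\|X\|+u$ in both Schatten norms. Here we use that keeping only the diagonal blocks is a contraction. Since $|\mathrm{tr}\,\psi^*Y\psi'|\le\|Y\|_2\|\psi\|_4\|\psi'\|_4$, the gradient of $F^j_{ab}$ with respect to the underlying standard Gaussians has length at most

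$$2j\lambda\sigma\,(2\|X\|+u)^{j-1}E^{-j-1}.$$

This is where the purity enters, through $\|\Omega\|_4^4=\mathrm{tr}\rho^2$.

Put $L=\lceil\ln^2l\rceil$. We use (7) and the Gaussian inequality $\|F-\mathbb EF\|_{L^\mu}\le C\sqrt\mu\,\|\nabla F\|_{L^\mu}$ [11]. For $j\le L$ and $2\le\mu\le l^{2\epsilon}$ they give

$$|\mathbb EF^j_{ab}|\le\frac{(2e_1+u)^j}{E^{j+1}},\qquad \|F^j_{ab}-\mathbb EF^j_{ab}\|_{L^\mu}\le C\sqrt\mu\,\sigma j\,\frac{(2e_1+u)^{j-1}}{E^{j+1}},\tag{10}$$

with $C$ independent of $E$.

Two averages determine the motion of the pair. One is the dispersion function $\chi_l$. The other is the variance per slice of the amplitude for backscattering at wave number $k$:

$$\chi_l(p)=\sum_{j\le L}\sum_de^{ipd}\,\mathbb EF^j_{d0},\qquad \Sigma(Y)=\lim_{N\to\infty}\frac1N\mathrm{Var}\sum_{a,b=1}^Ne^{ik(a+b)}Y_{ab},\qquad \Sigma_l=\Sigma\Big(\sum_{j\le L}F^j\Big).\tag{11}$$

By Hermiticity and reflection symmetry, $\chi_l$ is real and even. By (10), it is bounded in a fixed complex strip.

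The function $\Sigma^{1/2}$ is a seminorm. If $Y$ has the same range and dependence as $F^j$ and its entries have standard deviation at most $\eta$, then $\Sigma(Y)^{1/2}\le C(j+1)^{3/2}\eta$. Hence $\Sigma_l\le C\sigma^2$.

We work under the following conditions, which are verified in the last two steps of the paper:

$$U^{-1}=\chi_l(k)\ge c,\qquad|\sin2k|\ge c,\qquad-\chi_l'(p)\ge c\sin p\ \ \text{on }[0,\pi],\qquad\Sigma_l\ge c\sigma^2.\tag{12}$$

The first defines $k\in(0,\pi)$. The second excludes the band edges and the anomalous band centre [12].

To remove rare fluctuations, let $V^j=F^j-\mathbb EF^j$ for $j\le L$ and $V^j=F^j$ for $j>L$. Replace by zero every entry of $V^j$ with modulus larger than $\delta q^j$, where $\delta=C_0\sigma l^\epsilon$, and put $V=\sum_jV^j$. For large $C_0$, Markov's inequality with $\mu=l^{2\epsilon}$ shows that a given entry with $j\le L$ is cut with probability at most $e^{-\mu}$.

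We use the submultiplicative norm $\|Y\|_\kappa=\sum_de^{\kappa|d|}\sup_a|Y_{a+d,a}|$ with a small fixed $\kappa$ such that $qe^{2\kappa}\le1$. Then

$$\|V\|_\kappa\le C\delta\ \ \text{for every realization},\qquad\|\mathbb EV\|_\kappa\le l^{-10},\qquad\Sigma(V)=\Sigma_l+O(l^{-10}).\tag{13}$$

Let $A^\infty=U^{-1}-\chi_l-V$, where $\chi_l$ acts as a convolution. With probability tending to one, $\|X\|\le e_1$ and no entry with $j\le L$, $|a|\le K$ is cut. In the rows $|a|\le7K/8$, the entries with $L<j\le K/8$ are then too small to be cut. In these rows the finite and infinite wires agree through order $K/8$. Thus

$$\sum_b|A_{ab}-A^\infty_{ab}|\le Ce^{-cK}\qquad(|a|\le7K/8).\tag{14}$$

Matrices on the finite wire are always extended by zero.

***Normal Form.*** The matrix $A^\infty$ has infinite range. We transform it exactly into a tridiagonal matrix. Let $J_0=\Delta-2\cos k$, and let $B$ be the convolution with symbol

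$$f(p)=\Big[\frac{\chi_l(p)-\chi_l(k)}{2\cos p-2\cos k}\Big]^{1/2},\qquad f(k)^2=\frac{|\chi_l'(k)|}{2\sin k}.$$

By (12), $f$ is bounded away from zero on the real axis. Hence $f^{\pm1}$ are analytic and bounded in a fixed strip, and $\|B^{\pm1}\|_\kappa\le C$ for small $\kappa$. We have

$$A^\infty=-B(J_0+Y)B,\qquad Y=B^{-1}VB^{-1}.\tag{15}$$

With $s_d=\sin(dk)/\sin k$, direct calculation gives, for $d\ge1$,

$$e_{a+d}=s_de_{a+1}-s_{d-1}e_a+J_0\sum_{i=1}^{d-1}s_{d-i}\,e_{a+i}.\tag{16}$$

Insert this into each term $W_{a+d,a}e_{a+d}e_a^T$ of a Hermitian matrix $W$, and into its adjoint. The result is

$$W=J_0S(W)+S(W)^*J_0+D(W),\qquad S(W)_{a+i,a}=\sum_{d>i}s_{d-i}W_{a+d,a}\quad(i\ge1).\tag{17}$$

The other entries of $S(W)$ vanish, and $D(W)$ is Hermitian and tridiagonal. Since $s_d$ is bounded, both maps are bounded in $\|\cdot\|_\kappa$. Because $s_de^{ik}-s_{d-1}=e^{ikd}$, the map $D$ preserves the local backscattering amplitudes

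$$\mathcal B_a(W)=W_{aa}+2\sum_{d\ge1}e^{ikd}\,\mathrm{Re}\,W_{a+d,a}.\tag{18}$$

We now solve

$$W=Y+S^*J_0S-S^*Y-YS+S^*YS,\qquad S=S(W).\tag{19}$$

On a ball of radius $O(\delta)$, the right side is a contraction with constant $O(\delta)$. So there is a unique small Hermitian solution, and $\|W-Y\|_\kappa\le C\delta^2$. Equations (15), (17) and (19) give

$$M^*A^\infty M=-J,\qquad J=J_0+D(W),\qquad M=B^{-1}(1-S).\tag{20}$$

Here $\|M^{\pm1}\|_\kappa\le C$ and $\|J-J_0\|_\kappa\le C\delta$. The construction commutes with translations, so $J$ is stationary.

The matrix $J$ depends on the disorder almost locally. Let two realizations agree within distance $d$ of slice $n$, and use the norm

$$\|W\|_*=\sup_{a,b}|W_{ab}|\exp\Big[\frac\kappa2|a-b|-\frac\kappa4\big(|a-n|+|b-n|\big)\Big].$$

The entries $V^j_{ab}$ can differ only if $j\ge\max(|a-b|,\,d-|a-n|)$. Hence the two matrices $V$ differ by at most $C\delta e^{-\kappa d/4}$ in this norm. The maps $S$ and $D$ and the adjoint are bounded in it. Multiplication by a matrix $Q$ from either side has norm at most $\|Q\|_\kappa$. Subtracting the two equations (19) therefore gives the same bound for $Y$, $W$ and $J$. In particular,

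$$J_{nn},\ J_{n+1,n}\ \text{and}\ \mathcal B_n(Y)\ \text{change by at most}\ C\delta e^{-\kappa d/4}.\tag{21}$$

***Localization.*** We apply the phase method of Pastur and Figotin [13]. The resulting golden-rule formula is familiar for correlated potentials and for single-channel long-range hopping [14]. We need it with error bounds for the matrix $J$.

After a gauge transformation, the equation $Jy=0$ is solved by transfer matrices of determinant one,

$$T_n=\begin{pmatrix}-J_{nn}/t_n&-1/t_n\\ t_n&0\end{pmatrix},\qquad t_n=|J_{n+1,n}|,$$

acting on $(y_n,t_{n-1}y_{n-1})$. For a real solution put $\zeta_n=e^{ik}y_n-t_{n-1}y_{n-1}$. Then $\zeta_{n+1}=e^{ik}\alpha_n(\zeta_n+r_n\bar\zeta_n)$, with $\alpha_n=1+O(\delta)$ and $|\alpha_n|^2(1-|r_n|^2)=1$. Expanding $T_n$ to first order and using (18), we find

$$r_n=\frac{\overline{\mathcal B_n(Y)}}{2i\sin k}+O(\delta^2),\qquad\mathbb E\,r_n=O(\delta^2).\tag{22}$$

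With $\theta_n=\arg\zeta_n$, $\omega_n=\arg\alpha_n$ and $x_n=\ln|\zeta_{n+1}/\zeta_n|$, it follows that

$$\begin{aligned}x_n&=\tfrac12|r_n|^2+\mathrm{Re}\big(r_ne^{-2i\theta_n}-\tfrac12r_n^2e^{-4i\theta_n}\big)+O(\delta^3),\\ \theta_{n+1}-\theta_n&=k+\omega_n+\mathrm{Im}\big(r_ne^{-2i\theta_n}\big)+O(\delta^2).\end{aligned}\tag{23}$$

Start from a non-random vector at the left end of an interval $I$. Define $\tilde r_j$ and $\tilde\omega_j$ by setting the disorder to zero outside $[j-L,j+L]$. Define $\tilde\theta_j$ by setting it to zero beyond $j+L$.

These changes are $O(l^{-10})$. For $r_j$ and $\omega_j$ this is (21). For the phase, each step has Lipschitz constant $1+C\delta$, so the change is at most $C\delta\sum_{i\ge1}e^{-\kappa(L+i)/4}(1+C\delta)^i$.

For given $n$, put $m=n-4L-1$ and $\vartheta_j=\tilde\theta_m+(j-m)k$. Iterating (23) from $m$ gives $x_n=\tilde x_n+O(L^2\delta^3)$, where

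$$\tilde x_n=\tfrac12|\tilde r_n|^2+\mathrm{Re}\Big\{\tilde r_ne^{-2i\vartheta_n}\Big[1-2i\sum_{j=m}^{n-1}\big(\tilde\omega_j+\mathrm{Im}(\tilde r_je^{-2i\vartheta_j})\big)\Big]-\tfrac12\tilde r_n^2e^{-4i\vartheta_n}\Big\}.\tag{24}$$

Condition on the slices up to $m+L$, which fixes $\tilde\theta_m$. The variables with index $j\ge n-2L$ are independent of these slices. In the terms with $j<n-2L$, the factor $\tilde r_n$ is independent of everything else, so by (22) they contribute $O(L\delta^3)$. The conditional mean of $\tilde x_n$ is therefore

$$\gamma+\mathrm{Re}\big(c_1e^{-2i\theta_n}+c_2e^{-4i\theta_n}\big)+O(L^2\delta^3),\qquad\gamma=\tfrac12\sum_{|j|\le2L}e^{-2ikj}\,\mathbb E\big(\tilde r_j\overline{\tilde r_0}\big),$$

with constants $c_{1,2}=O(L\delta^2)$.

Up to bounded boundary terms, the sum in (11) equals $\sum_ae^{2ika}\mathcal B_a(Y)$, and $B^{-1}$ multiplies the waves $e^{\pm ika}$ by $1/f(k)$. Hence $\Sigma(Y)=\Sigma(V)/f(k)^4$. Equations (13), (21) and (22) then give $\gamma=1/\xi+O(L\delta^3)$, where

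$$\xi=\frac{2\chi_l'(k)^2}{\Sigma_l}.\tag{25}$$

By (12), $\xi$ is of order $\sigma^{-2}$.

It remains to sum the $x_n$ over $I$. The first $4L+1$ terms contribute $O(L\delta)$. Since $\theta_{n+1}-\theta_n=k+O(\delta)$ and $|\sin 2k|\ge c$, the sums of $e^{-2i\theta_n}$ and $e^{-4i\theta_n}$ are $O(1+\delta|I|)$.

Along each residue class of $n$ modulo $4L+1$, the $\tilde x_n$ minus their conditional means are martingale differences bounded by $C\delta$. By Azuma's inequality their total is at most $C\delta l^\epsilon\sqrt{L(|I|+L)}$, except with probability $CL\exp(-l^{2\epsilon})$. This bound is at most $l^{-\epsilon}\sigma^2|I|+CLl^{5\epsilon}$. We also have $L^2\delta^3\le l^{-\epsilon}\sigma^2$ for large $l$.

Take two independent initial vectors and a union bound over intervals. With probability tending to one, the product $T_I$ of transfer matrices obeys

$$\Big|\ln\|T_I\|-\frac{|I|}\xi\Big|\le Cl^{-\epsilon}\frac{|I|}{\xi}+l^{6\epsilon}\qquad\text{for all }I\subset[-K,K].\tag{26}$$

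We now show that (25) is the length in (5). Put $Z=-M^{-1}A^{-1}(M^*)^{-1}$. This matrix is Hermitian, and $\|Z\|\le C\Gamma$ by (6) and (8). Equations (14) and (20) imply

$$(JZ)_{ab}=\delta_{ab}+O(e^{-cK})\qquad(|a|\le3K/4).\tag{27}$$

Transfer matrices amplify the error by at most $e^{C\delta K}$. It therefore stays of order $e^{-cK}$, far below every quantity estimated next, and we omit it.

For the upper bound let $|a|\le K/4$ and $N=\min(|a-b|,\lfloor K/2\rfloor)-1$. Column $b$ of $Z$ solves $Jy=0$ on $[a-N,a+N]$. Let $T$ and $T'$ be the transfer matrices of the left and right halves, and let $\mathbf y$ be the state at $a$. We argue as in the avalanche principle [15].

Choose unit vectors $\mathbf x,\mathbf x'$ with $|\det(T'T\mathbf x,\mathbf x')|=\|T'T\|$, and expand $\mathbf y$ in the basis $T\mathbf x$, $T'^{-1}\mathbf x'$. The determinants of $\mathbf y$ with these vectors can be evaluated at the two ends, so they are $O(\Gamma)$. Cramer's rule and (26) give

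$$|Z_{ab}|\le C\Gamma\,\frac{\|T\|+\|T'\|}{\|T'T\|}\le\exp\Big[-(1-o(1))\frac N\xi+Cl^{6\epsilon}\Big].\tag{28}$$

Insert $A^{-1}=-MZM^*$ into (6). The factors $G'$ and $M$ decay within $O(1)$ slices, and $l^{6\epsilon}\ll l^{1/2}$. This proves the upper bound in (5).

For the lower bound, let $\Theta$ be the block of $Z$ with rows $n,n+1$ and columns $0,1$. By (27), $J_{10}Z_{01}+J_{11}Z_{11}+J_{12}Z_{21}=1$. So one of $|Z_{10}|=|Z_{01}|$, $|Z_{11}|$ and $|Z_{21}|$ exceeds $c$. Columns $0$ and $1$ solve $Jy=0$ to the right of their sources, and $\|T_I^{-1}\|=\|T_I\|$. Therefore $\|\Theta\|\ge\exp[-(1+o(1))n/\xi]$.

Compare a solution of $Jy=0$ with the solution of $J_0y=0$ that has the same values at two adjacent sites. At distance $d$ they differ by at most $C\delta d\,e^{C\delta d}$ times the size of those values. On solutions of $J_0y=0$, the matrix $B^{-1}$ acts as the number $1/f(k)$, and $\|M-B^{-1}\|_\kappa\le C\delta$. Apply this to the row index of $Z$ within distance $n/3$ of $n$, and to the column index within distance $n/3$ of $0$. The corresponding block of $A^{-1}$ is then

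$$-f(k)^{-2}\,\Theta+O(\delta\|\Theta\|)+O(\Gamma e^{-cn}).$$

The last identity in (6) now gives the lower bound in (5).

Finally, let the wire be longer than $K_0=\lfloor e^{l^\epsilon}\rfloor$, and let $G_0$ belong to the part $|a|\le K_0$. We have $P_nGP_0=P_nG_0P_0+P_nG_0\,\partial\,GP_0$, where $\partial$ contains the hopping across the ends of this part. For $n\le K_0/8$, Eqs. (6) and (28) give $\|P_nG_0\partial\|\le e^{-K_0/(3\xi)}$. By (8), $\|P_\Lambda GP_0\|\le\Gamma$ for $\Lambda=[-K_0-1,K_0+1]$. The second term is therefore negligible.

We have proved that the conditions (12) imply (5), with $\xi$ given by (25).

***Planar Diagrams.*** We now take $w'=0$, verify (12), and evaluate (25). Regard $R(z)=(z-X)^{-1}$ as a power series in $1/z$. For two such series $\varphi,\varphi'$ with inverse Laplace transforms $\check\varphi,\check\varphi'$, put

$$[\varphi|\varphi']=\int_0^\infty e^{-Et}\check\varphi(t)\check\varphi'(t)\,dt,\qquad\text{so that}\quad[z^{-i-1}|z^{-j-1}]=\binom{i+j}{i}E^{-i-j-1}.$$

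By the binomial theorem, $\sum_jF^j_{ab}$ results from applying this bracket to the two resolvents in $\mathrm{tr}(\Omega^*R_{ab}\Omega R_{ab}^T)$.

By (10), the orders $j>j_0$ contribute at most $Cq^{j_0}$ to $\chi_l$ and to $\Sigma_l^{1/2}/\sigma$, uniformly in $l$. We may thus take $l\to\infty$ order by order, and the resulting series converge. At each order Wick's theorem gives finitely many diagrams.

The planar diagrams for $\mathbb ER_{ab}$ sum to $g_{ab}$ times the unit matrix, where

$$g=\big(z-v\Delta-\phi-\lambda^2\,\mathrm{diag}\,g\big)^{-1}.\tag{29}$$

Here $\phi$ is an auxiliary matrix in the slice indices, set to zero unless we differentiate with respect to it. For a sequence $\mathbf c=(c_1,\dots,c_n)$ of $n=|\mathbf c|\ge1$ slices, define

$$g^{\mathbf c}_{ab}=\lambda^ng_{ac_1}g_{c_1c_2}\cdots g_{c_nb},\qquad o^{\mathbf c}_{ab}=\lambda^n\frac{\partial}{\partial\phi_{ba}}\big(g_{c_1c_2}g_{c_2c_3}\cdots g_{c_nc_1}\big).\tag{30}$$

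Let $P$ and $P'$ be coefficients of the series $R_{ab}(z)$ and $R_{a'b'}(z')$. Unitary invariance gives

$$\mathrm{Cov}(P_{ij},P'_{i'j'})=\frac{\eta_1}l\,\delta_{ii'}\delta_{jj'}+\frac{\eta_0-\eta_1}{l^2}\,\delta_{ij}\delta_{i'j'},$$

where $\eta_0=\mathrm{Cov}(\mathrm{tr}P,\mathrm{tr}P')$ and the second argument of a covariance is conjugated. The limits of $\eta_1$ and $\eta_0$ are the corresponding coefficients of

$$\sum_{\mathbf c}g^{\mathbf c}_{ab}(z)\,g^{\mathbf c}_{a'b'}(z')\qquad\text{and}\qquad\sum_{\mathbf c}\frac1{|\mathbf c|}\,o^{\mathbf c}_{ab}(z)\,o^{\mathbf c}_{a'b'}(z').\tag{31}$$

The first sum lists the planar diagrams, which are ladders with rungs at $c_1,\dots,c_n$. The second follows from Gaussian interpolation. The covariance of $\mathrm{Tr}\ln(z-X-\phi)$ with a second such quantity equals

$$\frac{\lambda^2}{l}\sum_c\int_0^1ds\;\mathbb E\,\mathrm{tr}\,R_{cc}R'^{\,*}_{cc},$$

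where $R'$ is taken in a copy of the disorder with correlation $s$. Each rung now carries a factor $s$, and the integral closes the ladder with weight $1/|\mathbf c|$. Differentiation with respect to the two sources gives (31).

Next expand the covariance of $\mathrm{tr}(\Omega^*P\Omega Q^T)$ and $\mathrm{tr}(\Omega^*P'\Omega Q'^T)$ in cumulants of the four matrices. Both traces are symmetric in their two matrices because $\Omega^T=-\Omega$.

A joint cumulant of $s$ matrices is a combination of permutation operators. A permutation with $c$ cycles has coefficient $O(l^{2-s-c})$ [16]. Indeed, closing its index lines adds $s$ loops and gives a connected diagram with $c$ traces, which is $O(l^{2-c})$. The expectation of any permutation operator in the state $\Omega\otimes\Omega$ has modulus at most one. Up to $O(l^{-3})$, only three kinds of terms therefore link primed and unprimed matrices:

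1. One linked pair and two means. There are four such terms, each equal to the product of the means times $\eta_1(\mathrm{tr}\rho^2-l^{-1})/l+\eta_0/l^2$.
2. Two linked pairs. There are two such terms, each equal to $l^{-2}$ times a product of two factors $\eta_1$.
3. A linked triple and one mean. The three-cycles have expectation $-\mathrm{tr}\rho^2$, so these terms are $O(\sigma^2/l)$ and drop out.

The same counting for the mean gives $\chi_l\to\chi$, uniformly in a strip, where

$$\chi(p)=\sum_de^{ipd}\,[g_{d0}|g_{d0}].\tag{32}$$

Write $\mathcal A[\varphi|\varphi']=\sum_{ab}e^{ik(a+b)}[\varphi_{ab}|\varphi'_{ab}]$. Translating the sequences $\mathbf c$ changes such an amplitude only by a phase. We obtain

$$\Sigma_l=\frac{\mathrm{tr}\rho^2-l^{-1}}{l}\,\Sigma_1+\frac{\Sigma_0+\Sigma_2}{l^2}+o(\sigma^2),$$

$$\Sigma_0=4{\sum_{\mathbf c}}'\frac{|\mathcal A[o^{\mathbf c}|g]|^2}{|\mathbf c|},\qquad\Sigma_1=4{\sum_{\mathbf c}}'\big|\mathcal A[g^{\mathbf c}|g]\big|^2,\qquad\Sigma_2=2{\sum_{\mathbf c}}'\sum_{\mathbf c'}\big|\mathcal A[g^{\mathbf c}|g^{\mathbf c'}]\big|^2.\tag{33}$$

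A prime on a sum fixes $c_1=0$. Convergence of the three sums separately follows by applying (10) to states $\Omega$ of minimal and of maximal rank.

To verify (12), we write the Fourier transform of $g$ as

$$\hat g(p)=\frac1{z-\lambda^2g_{00}(z)-2v\cos p}=\int_0^\infty ds\;e^{2vs\cos p-sz}\,e^{s\lambda^2g_{00}(z)}.$$

The series $g_{00}$ has non-negative coefficients. Expanding the last exponential shows that the inverse Laplace transform of $\hat g(p)$ is $\int e^{2vs\cos p}\,\nu_t(ds)$. Here $\nu_t$ is a positive measure that contains a unit mass at $s=t$. Consequently, with the Bessel function $I_0$,

$$\chi(p)=\int_0^\infty dt\,e^{-Et}\iint\nu_t(ds)\,\nu_t(ds')\,I_0\Big(2v\sqrt{s^2+s'^2+2ss'\cos p}\Big).$$

The power series of $I_0$ gives $\chi>0$ and $d\chi/d\cos p\ge\int_0^\infty2v^2t^2e^{-Et}dt=4v^2/E^3$.

Products of the $\hat g$ also have positive inverse Laplace transforms, so their brackets are positive. For sequences of length one this gives

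$$\mathcal A[g^{(0)}|g]=\lambda\int_{-\pi}^{\pi}\frac{dp}{2\pi}\,\big[\hat g(k+p)\hat g(k-p)\,\big|\,\hat g(p)\big]>0,$$

$$\sum_{c'}\mathcal A[g^{(0)}|g^{(c')}]=\lambda^2\int_{-\pi}^{\pi}\frac{dp}{2\pi}\,\big[\hat g(k+p)\hat g(k-p)\,\big|\,\hat g(p)^2\big]>0 .$$

Thus $\Sigma_1>0$ and $\Sigma_2>0$, which yields $\Sigma_l\ge c\sigma^2$.

Now let $E>2e_0$ and $\chi(\pi)<1/U<\chi(0)$. Let $k\in(0,\pi)$ be the unique solution of $U\chi(k)=1$, and assume $k\ne\pi/2$. The solution of $U\chi_l=1$ tends to $k$, and all conditions (12) hold for large $l$. For every $v>0$, $\lambda>0$ and $\Omega$, the localization length is therefore given by

$$\boxed{\;\frac1\xi=\frac1{2\chi'(k)^2}\left[\frac{\mathrm{tr}\rho^2-l^{-1}}l\,\Sigma_1+\frac{\Sigma_0+\Sigma_2}{l^2}\right].\;}\tag{34}$$

***Strong Pairing.*** We restore the background $w'$ and take $E$ large, with $e_1=e_0+1$. The lowest orders in (9) are

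$$F^0_{ab}=\frac{\delta_{ab}}E,\qquad F^1_{ab}=\frac{\delta_{ab}}{E^2}\big(2\,\mathrm{tr}\,\rho h^{(a)}+\langle\Omega,w'\Omega\rangle\big),\qquad F^2_{a\pm1,a}=\frac{2v^2}{E^3},$$

and $F^2_{ab}=0$ for $|a-b|>1$. By (10), $\chi_l(p)$ is a constant $1/E+O(E^{-2})$, plus $4v^2E^{-3}\cos p$, plus an even function that is $O(E^{-4})$ in a strip. Moreover, $\Sigma(F^1)=4\lambda^2\sigma^2/E^4$, and the higher orders change $\Sigma_l^{1/2}$ by $O(\sigma E^{-3})$. Hence

$$-\chi_l'(p)=\frac{4v^2\sin p}{E^3}\,\big(1+O(1/E)\big),\qquad\Sigma_l=\frac{4\lambda^2\sigma^2}{E^4}\,\big(1+O(1/E)\big).$$

The conditions (12) thus hold once $E$ exceeds a threshold depending only on $\lambda,v,u$. For any fixed $k\in(0,\pi)$ with $k\ne\pi/2$, and $U=1/\chi_l(k)=E+O(1)$, Eq. (25) becomes

$$\boxed{\;\xi=\frac{8v^4\sin^2k}{\lambda^2E^2}\;\frac{l}{\mathrm{tr}\rho^2}\;\big(1+O(1/E)\big),\;}\tag{35}$$

uniformly in $\Omega$ and $w'$.

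***Summary.*** We have determined the decay of the two-electron Green function, in the sense of Eq. (5), in the full Hilbert space of the wire. Equation (34) gives the localization length for every separable interaction at energies outside the continuum. Equation (35) gives it for strong pairing in the presence of a background interaction of arbitrary rank. In both cases $\xi$ is of order $l/\mathrm{tr}\rho^2$. A pair that is entangled over many orbitals averages the disorder within each slice and is scattered correspondingly less.

For one electron, the bulk localization length is $\max(1,lv^2/\lambda^2)$ slices, up to an arbitrarily small power of $l$ [17]. A pair in a Slater determinant has a length of this same order in $l$. With uniform pairing, Eq. (35) reads $\xi\simeq8\sin^2k\,(\lambda/E)^2(lv^2/\lambda^2)^2$. This is a quadratic law of the kind proposed in Refs. [2,3], with an explicit coefficient. Its mechanism differs from theirs and from that of Ref. [1], since only one pair channel is open.

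Richert and Weidenmüller [6] predict a length that depends on the interaction through level densities and the moments $\mathrm{tr}\,w^n$. For $w'=0$ these moments equal $U^n$ whatever $\Omega$ is, yet the length (34) varies by a factor of order $l$. The spectrum of the interaction therefore does not determine the localization length. Their transport coefficient also contains the level density for electrons in adjacent slices. At our energies that density tends to zero, although the pair travels up to order $l^2$ slices.

Our results concern the typical decay at distances up to $e^{l^\epsilon}/8$, rather than the ensemble average of $|G|^2$. They do not cover energies inside the two-electron continuum, where the predictions of Refs. [2,3,6] were chiefly intended to apply.

## References

[1] O. N. Dorokhov, Sov. Phys. JETP **71** (1990) 360.

[2] D. L. Shepelyansky, Phys. Rev. Lett. **73** (1994) 2607.

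[3] Y. Imry, Europhys. Lett. **30** (1995) 405.

[4] M. A. N. Araújo, M. Dzierzawa, C. Aebischer and D. Baeriswyl, arXiv:cond-mat/9708021; M. Turek and W. John, arXiv:cond-mat/0305350; F. Suzuki, M. Lemeshko, W. H. Zurek and R. V. Krems, arXiv:2011.06279.

[5] V. Chulaevsky and Y. Suhov, Commun. Math. Phys. **289** (2009) 701; M. Aizenman and S. Warzel, Commun. Math. Phys. **290** (2009) 903; T. Ekanga, arXiv:1312.4180.

[6] J. Richert and H. A. Weidenmüller, arXiv:cond-mat/0206520 and arXiv:cond-mat/0212210.

[7] S. Iida, H. A. Weidenmüller and J. Zuk, Ann. Phys. (N.Y.) **200** (1990) 219.

[8] F. von Oppen, T. Wettig and J. Müller, Phys. Rev. Lett. **76** (1996) 491.

[9] A. S. Bandeira, M. T. Boedihardjo and R. van Handel, Invent. Math. **234** (2023) 419, arXiv:2108.06312. Lemma 2.4 there is due to F. Lehner.

[10] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157** (1993) 245.

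[11] G. Pisier, in *Probability and Analysis*, Lecture Notes in Math. **1206** (Springer, 1986) 167.

[12] M. Kappus and F. Wegner, Z. Phys. B **45** (1981) 15.

[13] L. Pastur and A. Figotin, *Spectra of Random and Almost-Periodic Operators* (Springer, 1992); V. Chulaevsky and T. Spencer, Commun. Math. Phys. **168** (1995) 455; C. Sadel and H. Schulz-Baldes, Adv. Theor. Math. Phys. **12** (2008) 1377.

[14] F. M. Izrailev, A. A. Krokhin and N. M. Makarov, arXiv:1110.1762; R. Sepehrinia, arXiv:2011.01008.

[15] M. Goldstein and W. Schlag, Ann. of Math. **154** (2001) 155.

[16] B. Collins, J. A. Mingo, P. Śniady and R. Speicher, Doc. Math. **12** (2007) 1.

[17] J. Yin, arXiv:2611.09776.
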